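# The Boltzmann equation in an expanding ball: a short proof, uniform in the expansion speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin and Zhao proved global existence, uniqueness, positivity, decay and continuity for a hard-sphere gas near a travelling Maxwellian in a specularly reflecting expanding ball. We show that their theorem follows from a single contraction argument. We then prove that the constants can be chosen uniformly as the expansion speed tends to zero. For this we pass from $L^2$ to $L^\infty$ by averaging over rotations. We never differentiate the billiard flow, and we solve no elliptic boundary value problem.

## 1. The result

A hard-sphere gas fills the ball of radius $\mathsf R=(1+h^2\mathsf t^2)^{1/2}$, $h>0$, and reflects specularly at the moving wall. Following [YZ], replace the physical variables $(\mathsf t,\mathsf x,\mathsf v)$ by
$$t=h^{-1}\arctan(h\mathsf t),\qquad x=\mathsf x/\mathsf R,\qquad v=\mathsf R\mathsf v-h^2\mathsf t\,\mathsf x/\mathsf R .$$
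Then $x$ lies in the unit ball $\Omega\subset\mathbb R^3$, $0\le t<T:=\pi/2h$, and the problem becomes
$$\Lambda f=a(t)\,Q(f,f),\qquad f(t,x,v)=f(t,x,v-2(v\cdot x)x)\ \text{ for }|x|=1. \tag{1}$$
Here $\Lambda=\partial_t+v\cdot\nabla_x-h^2x\cdot\nabla_v$, $a(t)=\cos^2ht$, and $Q(f,g)=Q_+(f,g)-\nu[f]g$, with
$$Q_+(f,g)=\int_{\mathbb R^3\times S^2}|(v-v_*)\cdot\omega|\,f(v_*')g(v')\,dv_*d\omega,\qquad 
\nu[f]=\int_{\mathbb R^3\times S^2}|(v-v_*)\cdot\omega|\,f(v_*)\,dv_*d\omega,$$
where $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$.

Fix $\beta>3/2$ and put
$$E=|v|^2+h^2|x|^2,\quad \ell=x\times v,\quad \mu=(2\pi)^{-3/2}e^{-|v|^2/2},\quad m=e^{-h^2|x|^2/2},\quad M=m\mu,$$
$$\phi=(1+E)^{\beta/2},\qquad \|u\|=\sup_{x,v}\phi|u|,\qquad \gamma_{01}=\{|x|=1,\ x\cdot v=0,\ |v|\ge h\}.$$
We write $f=M+\sqrt M\,u$. The perturbation carries no mass, energy or angular momentum if
$$\int_{\Omega\times\mathbb R^3}(1,E,\ell)\,\sqrt M\,u\,dx\,dv=0. \tag{2}$$

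**Theorem 1.**

**(a)** *For every $h>0$ there are $\varepsilon_0,\lambda,C>0$ with the following property. Suppose that $f_0=M+\sqrt M u_0\ge0$, that $\|u_0\|\le\varepsilon_0$, and that $u_0$ satisfies (2). Then (1) has a unique mild solution $f=M+\sqrt Mu$ with datum $f_0$. It is nonnegative, $u(t)$ satisfies (2), and*
$$\|u(t)\|\le Ce^{-\lambda t}\|u_0\|\qquad(0\le t<T).$$
*If $f_0$ is continuous off $\gamma_{01}$ and satisfies the boundary condition, then $f$ is continuous on $[0,T)\times\big((\bar\Omega\times\mathbb R^3)\setminus\gamma_{01}\big)$.*

**(b)** *For every $H>0$, the constants $\varepsilon_0,\lambda,C$ can be chosen the same for all $h\in(0,H]$.*

Part (a) is Theorem 1.1 of [YZ]. The boundary condition on $f_0$ is left implicit there. It is necessary for continuity, as one sees by letting $t\downarrow0$ in (1).

### Previous work

The only earlier proof of (a) that I know is that of Yin and Zhao. It follows Guo's $L^2$–$L^\infty$ method [Gu] and has two long parts.

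1. An $L^2$ estimate, obtained by the test-function method of Esposito, Guo, Kim and Marra [EGKM]. It uses Burnett functions and six auxiliary elliptic problems.
2. An $L^\infty$ estimate. It uses a velocity lemma, bounds on the number of reflections, and a lower bound for the Jacobian of the billiard flow, obtained from analyticity.

For a collision rate that is constant in time, Kim and Lee [KL] removed analyticity from Guo's theorem and allowed small potentials, by a finer study of that Jacobian. Later constructive $L^2$ estimates for specular reflection [BCMT, CK] use elliptic systems and Korn's inequality.

### What is new

**Part (a) needs neither of these two parts.** The total collision rate $\int_0^Ta=\pi/4h$ is finite, and one contraction proves all of (a) in Section 3. Finiteness of the total collision rate is also the mechanism of the whole-space results [IS, BGGL] for gases of small mass. Here an exponential weight in time makes smallness of the mass unnecessary.

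**Part (b) strengthens the statement in [YZ]**, which asserts only that $C$ is independent of time. It matters for two reasons. On a bounded time interval, a decay rate has content only if the constants are uniform. Also, the application in [YZ, Theorem 1.2] uses data of size $h^2$ with $h$ small (see Section 7).

The obstacle to (b) is that $a$ degenerates, so a particle can reflect arbitrarily often between two collisions. We overcome it by using rotational symmetry in place of the Jacobian. Smallness in $L^2$ gives smallness on spheres, then on circles, then at points (Section 6). I have not seen this argument elsewhere. It is specific to the ball, and the constants in (b) come from compactness and are not explicit.

## 2. Preliminaries

Let $h\le H$. Unless stated otherwise, constants $c,C>0$ depend only on $\beta$ and $H$. We write $\langle v\rangle=(1+|v|^2)^{1/2}$, $|\cdot|_2$ for the norm of $L^2_v$, $\|\cdot\|_2$ for the norm of $L^2_{x,v}$, and
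$$A(s,t)=\int_s^ta(\sigma)\,d\sigma .$$
Note that $c\le m\le1$, that $\langle v\rangle^\beta\le\phi\le C\langle v\rangle^\beta$, and that $a$ is decreasing on $[0,T]$ with $0\le a\le1$.

### The flow

Let $Z$ be $(\bar\Omega\times\mathbb R^3)\setminus\gamma_{01}$, with each boundary point identified with its specular reflection. An *orbit* $(X,V)$ solves $\dot X=V$, $\dot V=-h^2X$ and reflects at the wall. It conserves $E$ and $\ell$, and hence also
$$D=E-h^2-|\ell|^2=(|v|^2-h^2)(1-|x|^2)+(x\cdot v)^2 .$$
At the wall, $D=(x\cdot v)^2$. Between reflections,
$$(|X|^2)''=2E-4h^2|X|^2. \tag{3}$$
For an orbit starting in $Z$ there are three cases.

- If $D<0$, it never meets the wall.
- If $D>0$, it meets the wall transversally, at times that are equally spaced by rotational symmetry.
- If $D=0$, the formula for $D$ and the definition of $Z$ give $E<2h^2$. So the orbit avoids $\gamma_{01}$, and by (3) it can only touch the wall from inside. Near such a contact, $|X|^2$ is strictly concave for all nearby orbits. They therefore reflect at most once there, with a velocity jump $2\sqrt D$ that tends to $0$ as they approach the given orbit.

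Thus the orbits define a continuous flow on $Z$ for all times. It commutes with the rotations $R(x,v)=(Rx,Rv)$. It preserves $dx\,dv$, by Liouville's theorem and because reflection preserves the flux through the wall.

A *mild solution* is a Borel function $u(t,z)$, $z\in Z$, with $\|u(t)\|$ locally bounded, that satisfies its equation in integrated form along every orbit. Data given almost everywhere are replaced by a Borel representative.

### The collision operator

Put $\nu=\nu[\mu]$ and
$$Lu=\mu^{-1/2}\big(Q(\mu,\sqrt\mu u)+Q(\sqrt\mu u,\mu)\big)=-\nu u+Ku .$$
Let $P$ be the orthogonal projection of $L^2_v$ onto the span of $\sqrt\mu$, $v_i\sqrt\mu$, $|v|^2\sqrt\mu$. We use the following classical facts ([Gr]; [CIP, Chapters 3 and 7]). They involve the velocity variable only.

- $Q_+$ and $\nu[\cdot]$ commute with orthogonal maps, and $Q(f,f)$ is orthogonal to $1,v,|v|^2$.
- $c\langle v\rangle\le\nu\le C\langle v\rangle$.
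- $K$ is a bounded symmetric integral operator on $L^2_v$, and
$$|Kg(v)|\le C|g|_2,\qquad \langle v\rangle^{\beta+1}|Kg(v)|\le C\sup\langle\cdot\rangle^\beta|g|. \tag{4}$$
- $LP=0$, and $\int gLg\,dv\le-c|(1-P)g|_2^2$ whenever $\sqrt\nu g\in L^2_v$.

Set $\Gamma_+(u,w)=M^{-1/2}Q_+(\sqrt Mu,\sqrt Mw)$. Equation (1) and its linearization read
$$\Lambda u=amLu+a\big(\Gamma_+(u,u)-\nu[\sqrt Mu]u\big), \tag{N}$$
$$\Lambda u=amLu. \tag{L}$$
Both preserve (2): multiply by $(1,E,\ell)\sqrt M$, which is constant along orbits, and integrate over $Z$.

From (4), $M(v')M(v_*')=M(v)M(v_*)$ and $\phi(v)\le\phi(v')\phi(v_*')$ we get
$$\|Ku\|\le C\|u\|,\qquad \phi|\Gamma_+(u,w)|\le C\nu\|u\|\|w\|,\qquad |\nu[\sqrt Mu]|\le C\nu\|u\|. \tag{5}$$

## 3. Proof of part (a)

**Proposition 2.** *There are $\kappa,\delta>0$, depending only on $\beta$ and $H$, with the following property. If $[s,t]\subset[0,T]$ and $2e^{\kappa A(s,t)}\|u_s\|\le\delta$, then (N) has a mild solution on $[s,t]$ with $u(s)=u_s$ and*
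$$\|u\|_*:=\sup_{s\le\sigma\le t}e^{-\kappa A(s,\sigma)}\|u(\sigma)\|\le2\|u_s\| .$$
*If $f(s)\ge0$, then $f\ge0$. If $u_s$ is continuous on $Z$, then $u$ is continuous on $[s,t]\times Z$.*

*Proof.* Suppose that $(\Lambda+a\tilde\nu)w=a(g_1+\nu g_2)$ with $\tilde\nu\ge m\nu/2$. Integrate along orbits, on which $\phi$ is constant. For $g_1$ use $\int_s^\sigma ae^{\kappa A(s,\cdot)}\le\kappa^{-1}e^{\kappa A(s,\sigma)}$. For $g_2$ use $\nu\le C\tilde\nu$ and $\int_s^\sigma a\tilde\nu\,e^{-\int_\cdot^\sigma a\tilde\nu}\le1$. This gives
$$\|w\|_*\le\|w(s)\|+\kappa^{-1}\|g_1\|_*+C\|g_2\|_* . \tag{6}$$

Let $\mathcal B$ be the complete space of Borel functions with $\|u\|_*\le2\|u_s\|$. For $u\in\mathcal B$ we have $\|u(\sigma)\|\le\delta$. So by (5), $f=M+\sqrt Mu$ satisfies $\nu[f]\ge m\nu/2$ if $\delta$ is small. Define $\tilde f=M+\sqrt M\tilde u$ by the usual gain–loss iteration
$$(\Lambda+a\nu[f])\tilde f=aQ_+(f,f),\qquad \tilde u(s)=u_s. \tag{7}$$
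Equivalently, $(\Lambda+a\nu[f])\tilde u=a\big(mKu+\Gamma_+(u,u)\big)$. For $u_1,u_2\in\mathcal B$ and $d=u_1-u_2$,
$$(\Lambda+a\nu[f_1])(\tilde u_1-\tilde u_2)=a\big(mKd+\Gamma_+(d,u_1)+\Gamma_+(u_2,d)-\nu[\sqrt Md]\tilde u_2\big).$$
By (5) and (6),
$$\|\tilde u\|_*\le\|u_s\|+C(\kappa^{-1}+\delta)\|u\|_*,\qquad \|\tilde u_1-\tilde u_2\|_*\le C(\kappa^{-1}+\delta)\|d\|_*,$$
the second inequality holding once $\tilde u_2\in\mathcal B$. Choose $\kappa$ and $\delta$ with $C(\kappa^{-1}+\delta)\le\frac12$. Then $u\mapsto\tilde u$ is a contraction of $\mathcal B$. Its iterates, started from $u=0$, converge uniformly to a solution.

If $f(s)\ge0$, then (7) shows that every iterate has $f\ge0$.

Suppose that $u_s$ and an iterate $u$ are continuous. Given $(x,v)$, for almost every $(v_*,\omega)$ none of $(x,v_*)$, $(x,v')$, $(x,v_*')$ lies in $\gamma_{01}$. So $\nu[f]$ and $Q_+(f,f)$ are continuous off $\gamma_{01}$, by dominated convergence. They respect the boundary identification, because these operators commute with reflections. The flow is continuous, so the solution of (7) is continuous. Hence all the iterates are continuous, and so is their limit. ∎

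**Existence and decay.** Take $H=h$ and $[s,t]=[0,T]$, so that $A(s,t)=\pi/4h$. Put $\varepsilon_0=\frac\delta2e^{-\kappa\pi/4h}$. Proposition 2 gives a nonnegative solution on all of $[0,T]$, with the stated continuity. Since $t\le\pi/2h$, for any $\lambda>0$ we have
$$\|u(t)\|\le2e^{\kappa\pi/4h}\|u_0\|\le 2e^{(\kappa+2\lambda)\pi/4h}\,e^{-\lambda t}\|u_0\| .$$

**Uniqueness.** Let $f,g$ be mild solutions, not necessarily small, with the same datum at time $s$. On a compact time interval, $|f|,|g|\le B\sqrt M$ for some $B$. Put $d(t)=\sup M^{-1/4}|f-g|(t)$. As in (5),
$$M^{-1/4}|Q(f,f)-Q(g,g)|\le CB\langle v\rangle\,d(t).$$
Let $N\ge1$. Integrate this along the orbits with $E\le N^2$, and use $M^{-1/4}|f-g|\le2Be^{-N^2/8}$ on the others. We get
$$d(t)\le2Be^{-N^2/8}+CBN\int_s^td .$$
By Gronwall's lemma, $d(t)\le2Be^{CBN(t-s)-N^2/8}$. Letting $N\to\infty$ gives $f=g$. With essential suprema, the same argument covers solutions defined almost everywhere.

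This completes the proof of part (a), the main theorem of [YZ]. ∎

## 4. Part (b): reduction to a linear statement

**Proposition 3.** *There is $A_0>0$, independent of $h$, with the following property. If $u$ is a mild solution of (L) on $[s,t]\subset[0,T]$ satisfying (2), and $A(s,t)\ge A_0$, then*
$$\|u(t)\|\le\tfrac14\sup_{[s,t]}\|u\| .$$

*Proof of (b), assuming Proposition 3.* Put $B=2e^{\kappa A_0}$. Let $u$ satisfy (N) and (2) on an interval $[s,t]$ with $A(s,t)=A_0$, and suppose that $N:=\sup_{[s,t]}\|u\|\le\delta_1$, where $\delta_1\le\delta/B$ will be chosen small.

The contraction of Section 3, without the quadratic terms, gives a solution $w$ of (L) with $w(s)=u(s)$. By (5) and (6) with $\tilde\nu=m\nu$,
$$\|u-w\|_*\le\tfrac12\|u-w\|_*+CN^2 .$$
So $\|u-w\|\le CBN^2$ on $[s,t]$. Applying Proposition 3 to $w$, we obtain, for $\delta_1$ small,
$$\|u(t)\|\le\tfrac14(N+CBN^2)+CBN^2\le\tfrac12N. \tag{8}$$

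Take $\varepsilon_0=\delta_1/B^2$. Divide $[0,T]$ into consecutive intervals $J_0,J_1,\dots$ with $\int_{J_k}a=A_0$, except that the last integral may be smaller. Put $N_k=\sup_{J_k}\|u\|$.

By Proposition 2, the solution exists on $J_0$ and $N_0\le B\|u_0\|$. If it exists through $J_k$ with $N_k\le B\varepsilon_0$, then it extends to $J_{k+1}$ with $N_{k+1}\le BN_k\le\delta_1$. Positivity and continuity persist. Applying (8) at each $t\in J_{k+1}$ gives $N_{k+1}\le\frac12\max(N_k,N_{k+1})$, and hence $N_{k+1}\le N_k/2$. By induction,
$$\|u(t)\|\le2B\,2^{-A(0,t)/A_0}\|u_0\| .$$
Finally, $A(0,t)=\frac t2+\frac{\sin2ht}{4h}\ge\frac t2$. So (b) holds with $C=2B$ and $\lambda=(\log2)/(2A_0)$. ∎

### Setting for the proof of Proposition 3

Take any sequence of parameters $h_n$ and solutions $u_n$ of (L) and (2) on intervals $[s_n,s_n']$, such that
$$\sup_{[s_n,s_n']}\|u_n\|\le1,\qquad A_n(s_n,s_n')\to\infty .$$
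It suffices to prove that $\|u_n(s_n')\|\to0$. Since $A_n\le\pi/4h_n$, we have $h_n\to0$, and we may take $H=1$.

Call a sequence of times $t_n\in[s_n,s_n']$ **late** if $A_n(s_n,t_n)\to\infty$. Call a sequence of intervals $I_n\subset[s_n,s_n']$ **late** if they have length one and their left endpoints are late.

We now drop the index $n$. Times, intervals, points, orbits and rotations may all depend on $n$, and limits are taken as $n\to\infty$. Each statement below says that some sequence tends to zero, so we may pass to subsequences in proving it. Each holds for *all* admissible sequences of times and points, and is therefore uniform in them: apply it to near-maximizers.

## 5. Smallness in $L^2$

The next lemma follows Guo's compactness argument [Gu]. The delicate step there is to exclude concentration at the wall. Here that is automatic, because $|u|\le\langle v\rangle^{-\beta}$.

**Lemma 4.** *If $t$ is late, then $\|u(t)\|_2\to0$.*

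*Proof.* **An interval with little dissipation.** Integrate $\Lambda u^2+2am\nu u^2=2am\,uKu$ along orbits and then over $Z$. The right side is integrable since $\beta>3/2$, so Tonelli's theorem applies to the term containing $\nu$. By the coercivity of $L$, $\|u\|_2$ is nonincreasing and
$$\int_s^ta\,\|(1-P)u\|_2^2\le C .$$
Since $a$ is decreasing and at most $1$, the intervals $I_j=[s+j,s+j+1]\subset[s,t]$, $j=0,1,\dots$, satisfy $\sum_j\min_{I_j}a\ge A(s,t)-1$. So one of them, $I$, satisfies
$$\int_I\|(1-P)u\|_2^2\le\frac{C}{A(s,t)-1}\to0. \tag{9}$$
Translate $I$ to $(0,1)$. By the monotonicity of $\|u\|_2$, it suffices to show that $u\to0$ in $L^2((0,1)\times\Omega\times\mathbb R^3)$.

**Weak convergence.** By (9), any weak limit of $u$ has the form $g=(b_0+b\cdot v+b_4|v|^2)\sqrt\mu$, with coefficients depending on $(t,x)$. It satisfies (2) with $h=0$. Put $\Lambda_0=\partial_t+v\cdot\nabla_x$. Since $h\to0$ and $Lu=L(1-P)u$, we have $\Lambda_0g=0$ in distributions.

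Let $\psi(t,x)\in C_c^\infty((0,1)\times\mathbb R^3)$, not necessarily vanishing at the wall. The function $\psi\sqrt M$ does not jump at reflections, so we may test (L) with it. In the limit,
$$\int g\sqrt\mu\,\Lambda_0\psi\,dt\,dx\,dv=0. \tag{10}$$
All these properties survive mollification in $t$, so we may assume that $g$ is smooth in $t$. Comparing powers of $v$ in $\Lambda_0g=0$ gives
$$\nabla b_4=0,\qquad \partial_ib_j+\partial_jb_i=-2\dot b_4\delta_{ij}\quad(1\le i,j\le3),\qquad \partial_tb+\nabla b_0=0 .$$
A field with zero symmetric gradient is an infinitesimal rigid motion, so $b=-\dot b_4x+\varpi(t)\times x+d(t)$. By (10), $b\cdot x=0$ on $|x|=1$. Hence $\dot b_4=0$ and $d=0$. Zero angular momentum gives $\varpi=0$, so $b=0$ and $\nabla b_0=0$. Zero mass and energy now read $b_0+3b_4=0=3b_0+15b_4$. Thus $g=0$, and $u\rightharpoonup0$.

**Strong convergence.** This is an elementary case of velocity averaging [GLPS], which we prove directly. Fix $\chi\in C_c^\infty((0,1)\times\Omega)$, and put $p=\chi Pu$ and $q=\chi(1-P)u$. Let $\Pi$ be the orthogonal projection of $L^2_v$ onto $\sqrt\mu$ times the polynomials of degree at most $3$. Then $\Lambda_0p=\Pi\Lambda_0p=F-\Pi\Lambda_0q$, where
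$$F=\Pi\Lambda_0(\chi u)=\Pi\big(u\Lambda_0\chi+h^2\chi\,x\cdot\nabla_vu+am\chi Lu\big).$$
The sequence $F$ is bounded in $L^2$, because $v$, $\nabla_v$ and $L$ can be moved onto a finite basis of the range of $\Pi$.

Take Fourier transforms in $(t,x)$, with dual variable $\xi=(\xi_0,\xi')$. For $\xi\neq0$, multiplication by $\xi_0+\xi'\cdot v$ is injective on the five-dimensional range of $P$. By homogeneity and compactness, it is bounded below there by $c|\xi|$. Therefore
$$|\hat p(\xi)|_2\le C|\xi|^{-1}|\hat F(\xi)|_2+C|\hat q(\xi)|_2 .$$
By (9), the $L^2$ norm of $\hat p$ on $|\xi|>N$ is at most $C/N+o(1)$, with $C$ depending on $\chi$. On $|\xi|\le N$, $\hat p\to0$ pointwise and boundedly, since $u\rightharpoonup0$. Hence $\chi u\to0$ in $L^2$. The bound $|u|\le\langle v\rangle^{-\beta}\in L^2_v$ lets us remove $\chi$. ∎

## 6. From $L^2$ to $L^\infty$ by rotations

Put
$$\rho(t,x)=\int u(t,x,v)^2\,dv\le C,$$
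and let $\bar\rho(t,r)$ be the mean of $\rho(t,\cdot)$ over the sphere $|x|=r$.

Call a sequence of orbits **regular** if $E$ is bounded above and $|\ell|$ is bounded away from zero. Then $|X|\ge|\ell|/\sqrt E$ is bounded away from zero. In this section, constants may depend on such bounds, but not on $n$.

### Spheres

The first lemma is the usual kinetic trace estimate, applied to a moving sphere.

**Lemma 5.** *If the orbit $(X,V)$ is regular and $I$ is late, then $\int_I\bar\rho(\sigma,|X(\sigma)|)\,d\sigma\to0$.*

*Proof.* Put $r=|X|$ and $p=X\cdot V=r\dot r$. We have $|p|\le\sqrt E$. Between reflections $|\dot p|\le E$, and at reflections $p$ jumps downwards. So the total variation of $p$ on $I$ is at most $C$.

Let $\Psi=(x\cdot v-p(\sigma))Mu^2$ and $G(\sigma)=\int_{|x|<r(\sigma)}\int\Psi\,dv\,dx$. Between the reflection times of $X$, Green's formula gives, in integrated form,
$$\dot G=\int_{|x|<r}\int\Lambda\Psi\,dv\,dx-\frac1r\int_{|x|=r}\int(x\cdot v-p)^2Mu^2\,dv\,dS .$$
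This needs no regularity across orbits. It is the fundamental theorem of calculus along each orbit, together with the fact that the orbits crossing the moving sphere carry the flux measure $|v\cdot x/r-\dot r|\,dv\,dS\,d\sigma$.

We have $\Lambda(Mu^2)=2amM\,uLu$, and $M$ absorbs all powers of $v$. So $G$ and the volume integral are bounded by $C\|u\|_2^2$. Each jump of $G$ is at most $C\|u\|_2^2$ times the jump of $p$, in absolute value. Integrating over $I$ and using Lemma 4, we get
$$\int_I\int_{|x|=r}\int(x\cdot v-p)^2Mu^2\,dv\,dS\,d\sigma\le C\sup_I\|u\|_2^2\to0 .$$
Since $u^2\le\langle v\rangle^{-2\beta}$ and $r\ge c$, the velocities with $|x\cdot v-p|<\varepsilon$ or $|v|>1/\varepsilon$ contribute at most $C(\varepsilon+\varepsilon^{2\beta-3})$ to $\rho$. For the other velocities the weight $(x\cdot v-p)^2M$ is bounded below by a positive constant depending on $\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

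### One step of Duhamel's formula

Below, $R$ is a random rotation and $\mathbb E$ is the expectation. Using Duhamel's formula repeatedly goes back to Vidav [Vi] and is central in [Gu].

**Lemma 6.** *Let $t$ be late, and let $(X,V)$ be the orbit through $z\in Z$ at time $t$. Suppose that*
$$\int_I\mathbb E\,\rho(\sigma,RX(\sigma))\,d\sigma\to0\quad\text{for all late }I. \tag{11}$$
*Then $\mathbb E\,(\phi|u|)(t,Rz)\to0$.*

*Proof.* By (4),
$$\phi|Ku|\le C\min\big(\langle v\rangle^\beta\rho^{1/2},\langle v\rangle^{-1}\big)\le C\rho^\theta,\qquad \theta=\frac1{2\beta+2}.$$
Since $a\le1$, we can choose a late $t'$ such that $t-t'$ is an integer and $A(t',t)\to\infty$. The orbit through $Rz$ is $(RX,RV)$, and $m\nu\ge c$. Integrating (L) along this orbit gives
$$(\phi|u|)(t,Rz)\le e^{-cA(t',t)}+C\int_{t'}^tk(\sigma)\,\rho(\sigma,RX(\sigma))^\theta\,d\sigma,\qquad k(\sigma)=a(\sigma)e^{-cA(\sigma,t)} .$$
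Split $[t',t]$ into unit intervals $I_j$. As $a$ is decreasing and at most $1$, $\sup_{I_j}k$ is at most $e^{2c}$ times the integral of $k$ over the preceding unit interval. Hence $\sum_j\sup_{I_j}k\le e^{2c}\int_s^tk\le C$ for large $n$. By Jensen's inequality, the expectation of the integral term is at most
$$C\max_j\Big(\int_{I_j}\mathbb E\,\rho(\sigma,RX(\sigma))\,d\sigma\Big)^\theta .$$
The maximizing intervals are late, so this tends to zero. ∎

### Three geometric facts

For $e\ne0$, let $R_e$ be a uniformly random rotation about the axis $\mathbb Re$. In a product, the factors are independent. Let $0<\varepsilon<\frac12$.

**(F1)** *Let $x\neq0$ lie in the plane $\ell^\perp$ of a regular orbit. In any unit time interval, the times with $\sin\angle(x,X)<\varepsilon$ have measure at most $C\varepsilon$.*

Indeed, the polar angle of $X$ in that plane has derivative $|\ell|/|X|^2$, which lies between $|\ell|$ and $E/|\ell|$.

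**(F2)** *Suppose that $c\le E\le C$ and $4h^2\le E$. In any unit time interval, the times with $|X|<\varepsilon$ have measure at most $C\varepsilon$.*

By (3), $(|X|^2)''\ge E$ between reflections, so each flight spends time at most $C\varepsilon$ in this ball. Between visits on different flights, the particle travels a distance at least $1$, at speed at most $\sqrt E$. So there are at most $C$ visits.

**(F3)** *Let $g\ge0$ be a bounded Borel function on the sphere of radius $|y|$, with mean $\bar g$. If $\varsigma=\sin\angle(e,x)\,\sin\angle(x,y)>0$, then*
$$\mathbb E\,g(R_eR_xy)\le\varepsilon\sup g+\frac{\bar g}{\varepsilon\varsigma}.$$

To see this, normalize $|e|=|y|=1$, and let $G(\zeta)$ be the mean of $g$ over the circle at height $\zeta$ along $e$. Then $\int_{-1}^1G=2\bar g$. By the spherical law of cosines, the height $e\cdot R_xy$ has the law of $\zeta_0+\varsigma\cos\psi$, where $\zeta_0$ is constant and $\psi$ is uniform on $[0,\pi]$. So the expectation equals $\frac1\pi\int_0^\pi G(\zeta_0+\varsigma\cos\psi)\,d\psi$. The event $\sin\psi<\varepsilon$ has probability at most $\varepsilon$. On its complement, substitute $\zeta=\zeta_0+\varsigma\cos\psi$.

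### Circles, then points

**Lemma 7.** *Let $t$ be late and $x\in\bar\Omega$.*

1. *If $|e|=1$ and $|e\times x|$ is bounded away from zero, then $\mathbb E\,\rho(t,R_ex)\to0$.*
2. *If $|x|$ is bounded away from zero, then $\rho(t,x)\to0$.*
3. *In all cases, $\rho(t,x)\to0$.*

*Proof.* In the three cases take, respectively,
$$R=R_eR_x,\qquad R=R_x,\qquad R=\mathrm{Id}.$$
Since $R_xx=x$, the quantity to be estimated is in each case
$$\mathbb E\,\rho(t,Rx)=\int\mathbb E\,u(t,Rx,Rv)^2\,dv .$$
The integrand is at most $\langle v\rangle^{-2\beta}$. By dominated convergence and Lemma 6, it suffices to prove (11) for the orbit through $(x,v)$ at time $t$, for almost every fixed $v$.

Pass to a subsequence with $x\to x_\infty$. Discarding a null set of velocities, we may assume that $v\ne0$ and that $(x,v)\in Z$ for all $n$. In cases 1 and 2 we have $x_\infty\neq0$, and we may also assume that $x_\infty\times v\ne0$. In those cases the orbit is regular for large $n$, and its plane contains $x$. Let $I$ be late.

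*Case 1.* Here $\sin\angle(e,x)\ge|e\times x|\ge c$. By (F1) and (F3),
$$\int_I\mathbb E\,\rho(\sigma,R_eR_xX(\sigma))\,d\sigma\le C\varepsilon+C\varepsilon^{-2}\int_I\bar\rho(\sigma,|X(\sigma)|)\,d\sigma .$$
The last integral tends to zero by Lemma 5.

*Case 2.* By (F1), outside a set of times of measure at most $C\varepsilon$, the point $X(\sigma)$ is at distance at least $c\varepsilon$ from the axis $\mathbb Rx$. At those times, $\mathbb E\,\rho(\sigma,R_xX(\sigma))\to0$ uniformly, by statement 1.

*Case 3.* Since $h\to0$ and $E\to|v|^2>0$, (F2) applies. So $|X(\sigma)|\ge\varepsilon$ outside a set of times of measure at most $C\varepsilon$. At those times, $\rho(\sigma,X(\sigma))\to0$ uniformly, by statement 2.

In each case, since $\rho\le C$, the integral in (11) has upper limit at most $C\varepsilon$. As $\varepsilon$ is arbitrary, (11) follows. ∎

**Proof of Proposition 3.** By statement 3 of Lemma 7, $\sup_{I\times\bar\Omega}\rho\to0$ for all late $I$. So (11) holds with $R=\mathrm{Id}$ for every sequence of orbits. Lemma 6 then gives $(\phi|u|)(s',z)\to0$ for every sequence of points $z\in Z$. That is, $\|u(s')\|\to0$. This proves Proposition 3, and with it Theorem 1(b). ∎

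## 7. The density bounds

Part (b) also yields the second theorem of [YZ].

**Corollary 8.** *There is $\varepsilon_1>0$, depending only on $\beta$, with the following property. Let $h^2\le\varepsilon_1$. Let $f_0=\mu+\sqrt\mu\,w_0\ge0$ have the same mass, energy and angular momentum as $M$, with $\|w_0\|\le\varepsilon_1$. Then the conclusions of Theorem 1 hold, and at all times the physical density satisfies*
$$\tfrac12\,\mathsf R^{-3}\le\int f\,d\mathsf v\le2\,\mathsf R^{-3}.$$

*Proof.* We have $u_0=m^{-1/2}\big((1-m)\sqrt\mu+w_0\big)$, so $\|u_0\|\le C\varepsilon_1$. For small $\varepsilon_1$, Theorem 1(b) applies with $H=1$. Then
$$\int f\,d\mathsf v=\mathsf R^{-3}\int f\,dv=\mathsf R^{-3}\big(m+O(\|u\|)\big)=\mathsf R^{-3}\big(1+O(\varepsilon_1)\big).\qquad∎$$
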